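\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Rats{{\mathbf Q}}
\newcommand\Tor{{\mathbf T}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Lc{{\mathcal L}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Tc{{\mathcal T}}
\newcommand\Afr{{\mathfrak A}}
\newcommand\eps{\epsilon}
\newcommand\bx{\boxtimes}
\newcommand\Dist{\operatorname{Dist}}
\newcommand\End{\operatorname{End}}
\newcommand\Mul{\operatorname{Mul}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\operatorname{id}}
\renewcommand{\labelenumi}{(\roman{enumi})}

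\begin{document}

\title[Multiplicative infinite divisibility]{Infinite divisibility for multiplicative free convolution with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely divisible $*$--distributions of unitaries are studied for multiplicative free convolution with amalgamation over a finite dimensional C$^*$--algebra $B$. Every one of them is shown to lie on a continuous convolution semigroup. Those with invertible mean are classified, and so are all the tracial ones. The latter are the products of a Haar distribution, attached to a subalgebra of $B$, with a distribution given by a drift, a Gaussian covariance and a semifinite L\'evy measure. This extends the theorem of Bercovici and Voiculescu, which is the case $B=\Cpx$, and gives the classification of infinitely divisible tuples of unitaries.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

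Three classical theorems describe the probability measures on a compact Lie group that have convolution roots of every order. Each such measure lies on a continuous convolution semigroup~\cite{P}. The idempotent at which the semigroup starts is the Haar measure of a closed subgroup~\cite{We}. Finally, the semigroup is specified by a drift, a Gaussian covariance and a L\'evy measure~\cite{Hu}. See the book~\cite{He} for an account of this theory.

In free probability, the product of two free unitaries gives rise to the multiplicative free convolution $\bx$ of measures on the circle $\Tor$, which is computed by Voiculescu's S--transform~\cite{V87}. Bercovici and Voiculescu~\cite{BV} proved that a measure is infinitely divisible for $\bx$ if and only if either it is Haar measure or
\begin{equation}\label{eq:BV}
\frac1{S(z)}=\exp\Big(ih-\frac12\int_\Tor\frac{1+z+\zeta z}{1+z-\zeta z}\,d\sigma(\zeta)\Big)
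\end{equation}
for a real number $h$ and a finite positive measure $\sigma$. The corresponding limit theorems were obtained in~\cite{BB} and~\cite{BW}.

Now let $B$ be a finite dimensional C$^*$--algebra. If $u$ is a unitary in a C$^*$--algebra with a conditional expectation $E$ onto $B$, then its {\em distribution} consists of all the moments
\[
E(u^{\eps_1}b_1u^{\eps_2}\cdots b_{n-1}u^{\eps_n})\qquad(\eps_j=\pm1,\ b_j\in B).
\]
If $u$ and $v$ are free with amalgamation over $B$, in the sense of~\cite{V85}, and have distributions $\mu$ and $\nu$, then $\mu\bx\nu$ is the distribution of $uv$. The distributions form a compact monoid $\Sigma(B)$. Given a faithful tracial state $\tau$ on $B$, those for which $\tau\circ E$ is a trace form a closed submonoid $\Sigma_\tau(B)$. An element of a semigroup is {\em infinitely divisible} if it has $n$th roots there for all $n$, and our problem is to find these elements.

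For additive free convolution over $B$, the analogous problem was solved by Speicher~\cite{Sp} and by Popa and Vinnikov~\cite{PV}; see also~\cite{BPV} and~\cite{Wi}. These solutions use the additivity of the R--transform. For products, there is Dykema's T--transform~\cite{D}, a formal multilinear function series which equals $1/S$ when $B=\Cpx$. It satisfies
\begin{equation}\label{eq:twist}
T_{\mu\bx\nu}=\big(T_\mu\circ(T_\nu\,I\,T_\nu^{-1})\big)\,T_\nu.
\end{equation}
However, it is defined only when the mean $E(u)$ is invertible, and it records only moments without $u^*$, which no longer determine the distribution. Moreover, $\bx$ is in general not commutative, so it cannot be turned into addition.

When $B=M_n(\Cpx)$, the elements of $\Sigma(B)$ correspond to states on the unitary dual group. L\'evy processes on dual groups were studied by Ben Ghorbal and Sch\"urmann~\cite{BS}, and Sch\"urmann and Vo\ss~\cite{SV} identified their generators with the conditionally positive functionals. C\'ebron and Ulrich~\cite{CU} found an absorbing element of $\Sigma_\tau(M_n(\Cpx))$ and gave matrix models for a class of such processes. These results do not say which distributions are infinitely divisible. To our knowledge, this was not known for any $B\ne\Cpx$.

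We prove free versions of all three classical theorems. First, every infinitely divisible element of a closed subsemigroup of $\Sigma(B)$ lies on a continuous convolution semigroup inside it (Theorem~\ref{thm:embed}). Consequently, the infinitely divisible elements of $\Sigma(B)$ with invertible mean are exactly the values $\lambda_1^\psi$ at time one of the semigroups with generators $\psi$ given by the L\'evy--Hin\v cin formula~\eqref{eq:LH1}, \eqref{eq:LH2}.

Second, we find the idempotents of $\Sigma_\tau(B)$ (Theorem~\ref{thm:idem}). They are indexed by pairs $(C,q)$, where $C\subseteq B$ is a unital $*$--subalgebra and $q$ is a central projection of $C$ with $qBq\subseteq C$. The idempotent $\omega_{C,q}$ is the distribution of a unitary that commutes with $C$, equals $1$ under $q$, is Haar distributed under $1-q$ and is free from $B$ over $C$.

Third, and this is our main result (Theorem~\ref{thm:main}), the infinitely divisible elements of $\Sigma_\tau(B)$ are exactly the distributions
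\begin{equation}\label{eq:main}
\mu=\omega_{C,q}\bx(\lambda^\psi_1)^B.
\end{equation}
Here $\psi$ is a generator over $C$, given by a drift, a symmetric completely positive map and a semifinite trace, as in Proposition~\ref{prop:Hunt}. The superscript $B$ indicates that the corresponding unitary is taken free from $B$ over $C$. No hypothesis is made on the mean, and $(C,q)$ is determined by $\mu$. For nontracial distributions with singular mean, we prove the embedding theorem but do not give a parametrization.

The paper is organized as follows. In~\S\ref{sec:monoid}, we construct finite dimensional representations of the convolution monoid and prove a rigidity lemma. In~\S\ref{sec:gen}, we describe the semigroups that start at the identity. In~\S\ref{sec:embed}, we prove the embedding theorem. In~\S\ref{sec:Haar}, we determine the tracial idempotents. In~\S\ref{sec:class}, we prove~\eqref{eq:main} and show that Hin\v cin's theorem on triangular arrays fails for $B=\Cpx^3$. In~\S\ref{sec:scalar}, we recover~\eqref{eq:BV} and treat tuples of unitaries.

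\section{The convolution monoid}\label{sec:monoid}

Throughout, $B$ is a finite dimensional C$^*$--algebra with a faithful tracial state $\tau$. We write $\Lc_n(B)$ for the space of $n$--linear maps $B^n\to B$, with $\Lc_0(B)=B$.

\begin{defi}
Let $\Pc$ be the universal unital $*$--algebra generated by a unital copy of $B$ and a unitary $U$. Let $\Dist(B)$ be the set of $B$--bimodule maps $\mu:\Pc\to B$ with $\mu(1)=1$, with the topology of pointwise convergence. Let $\Sigma(B)$ consist of those with $\mu(x^*x)\ge0$ for all $x$, and let $\Sigma_\tau(B)$ consist of those $\mu\in\Sigma(B)$ for which $\tau\circ\mu$ is a trace.

For $\eps\in\{+,-\}^n$, the {\em moment} $\mu_\eps\in\Lc_{n-1}(B)$, of {\em length} $n$, is
\[
\mu_\eps(b_1,\ldots,b_{n-1})=\mu(U^{\eps_1}b_1\cdots b_{n-1}U^{\eps_n}),
\]
where $U^\pm=U^{\pm1}$. The four strings $+$, $-$, $+-$, $-+$ and their moments are called {\em principal}. We write
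\[
m(\mu)=\mu(U),\qquad\Theta_\mu(b)=\mu(UbU^*).
\]
\end{defi}

By the GNS construction, $\Sigma(B)$ is the set of distributions of unitaries in $B$--valued C$^*$--probability spaces. Their moments have norm at most one, so $\Sigma(B)$ is compact and metrizable.

The algebraic amalgamated free product defines $\bx$ on all of $\Dist(B)$. This operation is associative, and its identity is the homomorphism $\delta$ with $\delta(U)=1$. Free products preserve positivity (see~\cite{V85}, \cite{Sp}), so $\Sigma(B)$ is a submonoid.

They also preserve traciality, with or without positivity. Indeed, suppose $A_1,A_2$ are free over $B$ and $\tau\circ E$ is a trace on each. If $a\in A_i\cap\ker E$ and $x$ is an alternating product of centered elements, then $E(ax)=E(xa)=0$ unless $x$ consists of one factor from $A_i$. Thus $\tau\circ E$ is a trace on the algebra generated by $A_1\cup A_2$.

Let $\Cc_n$ be the span of the constants and the functions $F_1\cdots F_r$ on $\Dist(B)$, where each $F_j(\mu)$ is a linear functional of one moment of $\mu$ and the lengths of these moments add up to at most $n$. This space is finite dimensional.

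\begin{lemma}\label{lem:tri}
Let $\mu,\nu\in\Dist(B)$.
\begin{enumerate}
\item We have $m(\mu\bx\nu)=m(\mu)m(\nu)$ and $\Theta_{\mu\bx\nu}=\Theta_\mu\circ\Theta_\nu$.
\item If $F\in\Cc_n$, then $(\mu,\nu)\mapsto F(\mu\bx\nu)$ belongs to $\Cc_n\otimes\Cc_n$.
\item If $\eps$ has length $n$ and is not principal, then
\[
(\mu\bx\nu)_\eps=L(\mu_\eps)+R(\nu_\eps)+Q,
\]
where $L$ and $R$ are linear operators on $\Lc_{n-1}(B)$, and $L$, $R$, $Q$ depend only on $\eps$ and on the moments of $\mu$ and $\nu$ of length less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from freeness.

Let $u,v$ be free with distributions $\mu,\nu$. The word
\[
(uv)^{\eps_1}b_1\cdots b_{n-1}(uv)^{\eps_n}
\]
has $n$ letters $u^{\pm1}$ and $n$ letters $v^{\pm1}$, and the signs of each kind spell $\eps$. By Speicher's moment--cumulant formula and the vanishing of mixed cumulants~\cite{Sp}, its expectation is a sum over the noncrossing partitions of these $2n$ letters that do not join a $u$--letter to a $v$--letter. Each term is a nested composition of cumulants, one for each block. A cumulant of order $k$ is the moment of the same type, plus a linear combination of nested compositions of shorter moments whose lengths add up to $k$. This proves (ii) for linear functionals of one moment, and (ii) follows by taking products.

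A term can contain cumulants of order $n$ of both variables only if the $u$--letters form one block and the $v$--letters another. Reading the word from left to right, the kind of letter changes inside each factor $uv$ or $v^*u^*$, and also between neighboring factors of equal sign. If $\eps$ is not principal, there are at least three changes, so this partition is crossing. This proves (iii).
\end{proof}

Part (ii) says that $\Cc_n$ is a coalgebra. For this point of view, compare~\cite{Sc}, \cite{BS} and~\cite{MN}. Define $\pi_n:\Dist(B)\to\End(\Cc_n)$ by
\[
(\pi_n(\mu)F)(\nu)=F(\nu\bx\mu).
\]
This is a homomorphism of monoids with matrix entries in $\Cc_n$, and
\begin{equation}\label{eq:recover}
F(\mu)=(\pi_n(\mu)F)(\delta).
\end{equation}
Thus $\pi_n(\mu)$ and the moments of $\mu$ of length at most $n$ determine each other. In particular, $\pi=(\pi_n)_{n\ge1}$ is injective, and a sequence converges in $\Dist(B)$ if and only if its image under every $\pi_n$ converges.

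\begin{lemma}\label{lem:rigid}
Let $e,\mu\in\Sigma(B)$ have the same principal moments, with $e$ idempotent. Then $\mu=e$ in each of the following cases:
\begin{enumerate}
\item $e\bx\mu=\mu\bx e=\mu$;
\item $\mu$ is idempotent and $e\bx\mu=\mu\bx e=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, choose $\eps$ of least length $n$ with $\kappa:=\mu_\eps-e_\eps\ne0$. It is not principal. The distributions that agree with $e$ in lengths less than $n$ form a semigroup. On it, Lemma~\ref{lem:tri} gives
\[
(\nu\bx\nu')_\eps-e_\eps=L(\nu_\eps-e_\eps)+R(\nu'_\eps-e_\eps)
\]
with fixed $L$ and $R$. In case (i), we get $L\kappa=R\kappa=\kappa$. Hence $(\mu^{\bx j})_\eps=e_\eps+j\kappa$ for all $j$, contradicting boundedness of moments. In case (ii), we get $L\kappa=R\kappa=0$, and then $\kappa=L\kappa+R\kappa=0$.
\end{proof}

A {\em convolution semigroup} is a continuous family $(\mu_t)_{t\ge0}$ in $\Dist(B)$ with $\mu_{s+t}=\mu_s\bx\mu_t$. We allow $\mu_0$ to be any idempotent.

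\begin{lemma}\label{lem:exp}
\begin{enumerate}
\item Every convolution semigroup is pointwise differentiable in $t$.
\item Let $\psi:\Pc\to B$ be a bimodule map with $\psi(1)=0$. There is a unique convolution semigroup $(\lambda_t^\psi)$ starting at $\delta$ with derivative $\psi$ at $0$. If $k_j\to\infty$ and $k_j(\nu_j-\delta)\to\psi$ pointwise, where $\nu_j\in\Dist(B)$, then
\[
\nu_j^{\bx\lfloor tk_j\rfloor}\to\lambda^\psi_t\qquad(t\ge0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A continuous semigroup of matrices has the form $Pe^{tA}$, where $P$ is an idempotent commuting with $A$. So (i) follows from~\eqref{eq:recover}.

For (ii), let $A_n$ be the derivative of $\pi_n(\delta+s\psi)$ at $s=0$. The entries of $\pi_n$ are polynomials in the moments, so $k_j(\pi_n(\nu_j)-1)\to A_n$. Hence $\pi_n(\nu_j)^{\lfloor tk_j\rfloor}\to e^{tA_n}$. Thus the limit exists, does not depend on the sequence, and is a convolution semigroup; one may take $\nu_j=\delta+\psi/j$ and $k_j=j$. Its derivative at $0$ is $\psi$, by~\eqref{eq:recover}. If $(\mu_t)$ is another such semigroup, then taking $\nu_j=\mu_{1/j}$ proves uniqueness.
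\end{proof}

\section{Generators and canonical unitaries}\label{sec:gen}

In this section, we describe the convolution semigroups in $\Sigma(B)$ that start at $\delta$. The triples below are Hilbert module versions of those of Sch\"urmann~\cite{Sc}. For $B=M_n(\Cpx)$, the first assertion of Theorem~\ref{thm:Schoenberg} is a case of the main result of~\cite{SV}.

Let $J=\ker\delta$, $d=d^+=U-1$ and $d^-=d^*$. Then $\Pc=B\oplus J$, the ideal $J$ is spanned by the words $b_0d^{\eps_1}b_1\cdots d^{\eps_n}b_n$ with $n\ge1$, and
\begin{equation}\label{eq:d}
d+d^*=-d^*d=-dd^*.
\end{equation}

\begin{defi}
A {\em generator} over $B$ is a $*$--preserving bimodule map $\psi:\Pc\to B$ with $\psi(1)=0$ and $\psi(x^*x)\ge0$ for $x\in J$. It is {\em tracial} if $\tau\circ\psi$ vanishes on commutators.

Let $H$ be a right Hilbert $B$--module with a unital left $*$--action of $B$. A {\em L\'evy triple} $(h,\xi,W)$ on $H$ consists of $h=h^*\in B$, a vector $\xi\in H$ and an adjointable unitary $W$ on $H$. We put
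\[
D^\pm=W^{\pm1}-1,\qquad\xi^+=\xi,\qquad\xi^-=-W^*\xi.
\]
\end{defi}

\begin{prop}\label{prop:triple}
The generators are exactly the bimodule maps with $\psi(1)=0$ that are given, for some L\'evy triple, by
\begin{gather}
\psi(d^\pm)=\pm ih-\tfrac12\langle\xi,\xi\rangle,\label{eq:LH1}\\
\psi(d^{\eps_1}b_1\cdots b_{n-1}d^{\eps_n})
=\langle\xi^{-\eps_1},b_1D^{\eps_2}b_2\cdots D^{\eps_{n-1}}b_{n-1}\xi^{\eps_n}\rangle\label{eq:LH2}
\end{gather}
for $n\ge2$. Every L\'evy triple defines a generator, and there are $\nu_s\in\Sigma(B)$ with $s^{-2}(\nu_s-\delta)\to\psi$ as $s\to0$.
\end{prop}

\begin{proof}
Given a generator, let $H$ be the separated completion of $J$ for $\langle x,y\rangle=\psi(x^*y)$. Unitaries of $\Pc$ act unitarily on $H$ by left multiplication, so $\Pc$ is represented on $H$. Let $W$ be the image of $U$ and $\xi$ the class of $d$. The class of $d^*=-U^*d$ is $\xi^-$, which gives~\eqref{eq:LH2}. Equation~\eqref{eq:LH1} follows from~\eqref{eq:d}.

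Conversely, given a triple, define $\theta:B\to H$ by $\theta(b)=\xi b$. On $B\oplus H$, consider the {\em canonical unitary}
\[
V_s=\exp\begin{pmatrix}is^2h&-s\theta^*\\ s\theta&0\end{pmatrix}
\cdot\begin{pmatrix}1&0\\0&W\end{pmatrix}.
\]
Let $\nu_s$ be its distribution for the expectation that takes the upper left entry. As $s\to0$,
\[
V_s^{\pm1}-1=\begin{pmatrix}
s^2(\pm ih-\frac12\langle\xi,\xi\rangle)+O(s^3)&s\langle\xi^\mp,\cdot\,\rangle+O(s^2)\\
s\xi^\pm+O(s^2)&D^\pm+O(s)\end{pmatrix}.
\]
Multiplying these matrices, we see that $s^{-2}(\nu_s-\delta)$ converges pointwise to a map satisfying~\eqref{eq:LH1} and~\eqref{eq:LH2}. The limit is a generator because $\nu_s$ is positive and $\delta$ vanishes on $J$.
\end{proof}

\begin{thm}\label{thm:Schoenberg}
The convolution semigroups in $\Sigma(B)$ starting at $\delta$ are exactly the $(\lambda^\psi_t)$ with $\psi$ a generator. Such a semigroup lies in $\Sigma_\tau(B)$ if and only if $\psi$ is tracial.
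\end{thm}

\begin{proof}
Both conditions on $\psi$ are necessary, by differentiation at $0$. If $\psi$ is a generator, then Proposition~\ref{prop:triple} and Lemma~\ref{lem:exp} exhibit $\lambda_t^\psi$ as a limit of elements of $\Sigma(B)$. If $\psi$ is tracial, then so is $(\delta+\psi/j)^{\bx\lfloor tj\rfloor}$, and these also converge to $\lambda_t^\psi$.
\end{proof}

Tracial generators split into a Gaussian part and a jump part.

\begin{defi}
A {\em covariance} is a completely positive map $\eta:B\to B$ with $\tau(\eta(a)b)=\tau(a\eta(b))$. A {\em L\'evy measure} $(N,\Tr,W)$ consists of a von Neumann algebra $N$, possibly zero, with a unital $*$--homomorphism $B\to N$, a faithful normal semifinite trace $\Tr$, and a unitary $W\in N$ such that $W-1\in L^2(N,\Tr)$. We again write $D^\pm=W^{\pm1}-1$, and we define the positive bimodule map $\Lambda:L^1(N,\Tr)\to B$ by $\tau(\Lambda(y)b)=\Tr(yb)$.
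\end{defi}

\begin{prop}\label{prop:Hunt}
The tracial generators are exactly those given by
\begin{gather}
\psi(d^\pm)=\pm ih-\tfrac12\eta(1)-\tfrac12\Lambda(D^-D^+),\label{eq:H1}\\
\psi(d^{\eps_1}b\,d^{\eps_2})=-\eps_1\eps_2\,\eta(b)+\Lambda(D^{\eps_1}bD^{\eps_2}),\label{eq:H2}\\
\psi(d^{\eps_1}b_1\cdots b_{n-1}d^{\eps_n})=\Lambda(D^{\eps_1}b_1\cdots b_{n-1}D^{\eps_n})\quad(n\ge3),\label{eq:H3}
\end{gather}
where $h=h^*\in B$, the covariance $\eta$ and the L\'evy measure $(N,\Tr,W)$ are arbitrary.
\end{prop}

\begin{proof}
Given such data, choose a Hilbert bimodule $H_0$ and $\xi_0\in H_0$ with $\langle\xi_0,b\xi_0\rangle=\eta(b)$. Let $H_1=L^2(N,\Tr)$ with inner product $\Lambda(x^*y)$. The triple $(h,\xi_0\oplus D^+,1\oplus W)$ on $H_0\oplus H_1$ has generator \eqref{eq:H1}--\eqref{eq:H3}. To see that it is tracial, it suffices to compare $\tau\psi(xy)$ and $\tau\psi(yx)$ for words $x,y\in J$. The contributions of $N$ agree because the images of $x$ and $y$ lie in $L^2$. The contributions of $\eta$ vanish unless $x=ad^\eps a'$ and $y=bd^{\eps'}b'$. In that case they are $-\eps\eps'\tau(\eta(a'b)b'a)$ and $-\eps\eps'\tau(\eta(b'a)a'b)$, which agree.

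Conversely, let $\psi$ be tracial. Let $\Hc$ be the Hilbert space obtained from $J$ with $(\hat x,\hat y)=\tau\psi(x^*y)$. By traciality, left and right multiplication give commuting bounded $*$--actions of $\Pc$, and $\hat x\mapsto\widehat{x^*}$ extends to an antiunitary $K$. The closure $\Hc_1$ of the image of $J^2$ is invariant under both actions and under $K$, hence so is $\Hc_0=\Hc_1^\perp$. Let $P_i$ be the projection onto $\Hc_i$. Since $J\Hc$ and $\Hc J$ span dense subspaces of $\Hc_1$, both actions of $J$ are zero on $\Hc_0$ and nondegenerate on $\Hc_1$.

Let $\rho$ be the left action on $\Hc_1$ and let $\Afr=\rho(J)$. For $x,y\in J$,
\[
\rho(x)P_1\hat y=\widehat{xy}=(P_1\hat x)y.
\]
So $\rho(x)\mapsto P_1\hat x$ is well defined and injective, with dense range. With the resulting inner product, $\Afr$ is a Hilbert algebra: its involution is isometric, left multiplication is a bounded $*$--representation, and $\Afr^2$ is dense. By~\cite[Part I, Ch.\ 6]{Di}, the weak closure $N$ of $\Afr$ has a faithful normal semifinite trace with
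\[
\Tr(\rho(x)^*\rho(y))=(P_1\hat x,P_1\hat y)\qquad(x,y\in J).
\]
As $\rho(\Pc)\Afr\subseteq\Afr$ and $1\in N$, we have $\rho(\Pc)\subseteq N$. Thus $(N,\Tr,\rho(U))$ is a L\'evy measure.

Let $\zeta=P_0\hat d$. By~\eqref{eq:d}, $K\zeta=P_0\widehat{d^*}=-\zeta$. Define $\eta$ by $\tau(\eta(b)a)=(\zeta,b\zeta a)$. It is completely positive because
\[
\sum_{i,j}\tau\big(c^*a_i^*\eta(b_i^*b_j)a_jc\big)=\Big\|\sum_jb_j\zeta a_jc\Big\|^2 .
\]
Applying $K$ gives $(\zeta,b\zeta a)=(\zeta,a\zeta b)$, so $\eta$ is a covariance. Finally, for $y\in J$ and $a\in B$,
\[
\tau(\psi(d^\eps y)a)=\Tr(\rho(d^\eps ya))-\eps\,(\zeta,(P_0\hat y)a).
\]
This gives~\eqref{eq:H2} and~\eqref{eq:H3}, and~\eqref{eq:H1} follows from~\eqref{eq:d}.
\end{proof}

We now express the L\'evy--Hin\v cin formula in terms of the T--transform. Following~\cite{D}, let $\Mul[[B]]=\prod_{n\ge0}\Lc_n(B)$. Its elements are multiplied and composed like power series, the arguments $b_1,\ldots,b_n$ always being kept in order, and $I=(0,\id_B,0,\ldots)$. Put $M_{\mu,n}(b_1,\ldots,b_n)=\mu(Ub_1U\cdots b_nU)$. If $m(\mu)$ is invertible, then $T_\mu$ is the unique solution of
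\begin{equation}\label{eq:T}
\big(T_\mu\circ(IM_\mu)\big)(1+IM_\mu)=M_\mu,
\end{equation}
and~\eqref{eq:twist} holds whenever both means are invertible~\cite[\S7]{D}.

\begin{prop}\label{prop:T}
Let $\psi$ be a generator and define $\Gamma\in\Mul[[B]]$ by $\Gamma_n(b_1,\ldots,b_n)=\psi(db_1d\cdots b_nd)$. Then the T--transform $T_t$ of $\lambda_t^\psi$ satisfies
\[
T_0=1,\qquad\frac{dT_t}{dt}=\big(\Gamma\circ(T_t\,I\,T_t^{-1})\big)T_t.
\]
\end{prop}

\begin{proof}
The mean of $\lambda_t^\psi$ is $e^{t\psi(d)}$, so $T_t$ is defined and smooth in $t$. Write $M_t$ for the moment series of $\lambda^\psi_t$. Then $M_0=r:=(1-I)^{-1}$ and $T_0=1$. Expanding $U=1+d$ gives $\dot M_0=r(\Gamma\circ(Ir))r$. Differentiating~\eqref{eq:T} at $0$, we get
\[
(\dot T_0\circ(Ir))\,r=(1-I)\dot M_0=(\Gamma\circ(Ir))\,r,
\]
so $\dot T_0=\Gamma$. Now differentiate~\eqref{eq:twist}, for $\lambda^\psi_s\bx\lambda^\psi_t$, at $s=0$.
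\end{proof}

\section{The embedding theorem}\label{sec:embed}

The proof below follows the classical plan~\cite{P}, \cite{He} of first choosing roots for rational times. Their limit points at time zero form a compact group. Lemma~\ref{lem:rigid} shows that this is a Lie group, although $\Sigma(B)$ is infinite dimensional.

\begin{thm}\label{thm:embed}
Let $S$ be a closed subsemigroup of $\Sigma(B)$ and let $\mu$ be infinitely divisible in $S$. Then there is a convolution semigroup $(\mu_t)$ in $S$ with $\mu_1=\mu$.
\end{thm}

\begin{proof}
The sets of $n!$th roots of $\mu$ in $S$, with the power maps, form an inverse system of nonempty compact sets. A point of the inverse limit gives a homomorphism $f$ from the additive semigroup of positive rationals to $S$, with $f(1)=\mu$.

Fix $n$. Any two of the matrices $\pi_n(f(r))$ are powers of a common matrix, with exponents at least $\dim\Cc_n$. By Fitting's lemma, they have the same range and the same kernel, and these subspaces are complementary. Let $P_n$ be the corresponding idempotent and let $G_n$ be the group of units of $P_n\End(\Cc_n)P_n$. Then $\pi\circ f$ extends to a group homomorphism
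\[
g:\Rats\to G=\prod_nG_n.
\]
For a positive integer $a$ and $|r|<a$, we have $g(r)\in g(-a)\pi(S)$, and the same holds for $g(r)^{-1}=g(-r)$. Therefore, $g$ maps bounded sets to relatively compact subsets of $G$.

Let $A\subseteq\Reals\times G$ be the closure of the graph of $g$. It is an abelian group, and its projection to $\Reals$ is proper, hence onto. We claim that
\begin{equation}\label{eq:inS}
(t,x)\in A\text{ and }t\ge0\quad\Longrightarrow\quad x\in\pi(S).
\end{equation}
For $t>0$, this follows from compactness of $S$. By properness, there are $(t_j,x_j)\in A$ with $t_j>0$ converging to some $(0,x_0)$. If $(0,x)\in A$, then $(t_j,xx_0^{-1}x_j)\in A$ converges to $(0,x)$. This proves~\eqref{eq:inS} for $t=0$.

In particular, the identity of $G$ is $\pi(e)$ for an idempotent $e\in S$. Suppose $(0,\pi(\nu))\in A$ and $\pi_2(\nu)=P_2$. Then $\nu$ and $e$ have the same principal moments and $e\bx\nu=\nu\bx e=\nu$. So $\nu=e$, by Lemma~\ref{lem:rigid}(i). Hence the projection $A\to\Reals\times G_2$ is injective. Being also proper, it identifies $A$ with a closed subgroup of a Lie group.

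The identity component $A^0$ is open and has countable index, so it projects onto $\Reals$. The kernel of $A\to\Reals$ is compact, so $A/A^0$ is finite. It is also a quotient of $\Rats$, because the graph of $g$ is dense. Therefore $A=A^0$. Thus $A$ is a connected abelian Lie group, and there is a one--parameter subgroup $t\mapsto(t,x_t)$ of $A$ with $x_1=\pi(\mu)$. By~\eqref{eq:inS}, we may take $\mu_t=\pi^{-1}(x_t)$ for $t\ge0$.
\end{proof}

\begin{cor}\label{cor:inv}
An element of $\Sigma(B)$ with invertible mean is infinitely divisible if and only if it equals $\lambda_1^\psi$, where $\psi$ is given by~\eqref{eq:LH1} and~\eqref{eq:LH2} for some L\'evy triple.
\end{cor}

\begin{proof}
If $(\mu_t)$ is a convolution semigroup in $\Sigma(B)$ and $m(\mu_1)$ is invertible, then $m(\mu_0)=1$. By~\eqref{eq:d}, $\mu_0(d^*d)=\mu_0(dd^*)=0$, and the Cauchy--Schwarz inequality gives $\mu_0=\delta$. Now apply Theorems~\ref{thm:embed} and~\ref{thm:Schoenberg}.
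\end{proof}

\begin{remark}
Theorem~\ref{thm:embed} does not extend to all C$^*$--algebras, with pointwise norm continuity. Let $X$ be the dual of the discrete group $\Rats$ and let $u\in B=C(X)$ be a nontrivial character. It has unitary roots of all orders in $B$. The means along a convolution semigroup would join $1$ to $u$ through invertible elements, so $u$ would have a continuous logarithm. No nontrivial character of a compact connected group has one.
\end{remark}

\section{Haar distributions}\label{sec:Haar}

From now on, random variables lie in von Neumann algebras with a faithful normal tracial state extending $\tau$, and $E_C$ is the trace preserving expectation onto a subalgebra $C$. Every element of $\Sigma_\tau(B)$ is realized in this way. For $C\subseteq B\subseteq N$ and $C\subseteq Z$, we use without comment the standard identification
\[
N*_CZ=N*_B(B*_CZ).
\]
Note also that if a unitary $g$ commutes with $C$, then
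\begin{equation}\label{eq:Ad}
E_C(gag^*)=E_C(a).
\end{equation}

\begin{defi}
Let $C\subseteq B$ be a unital $*$--subalgebra and let $\nu\in\Sigma_\tau(C)$. The {\em free extension} $\nu^B\in\Sigma_\tau(B)$ is the distribution of a unitary that has $C$--valued distribution $\nu$ and is free from $B$ over $C$.
\end{defi}

The map $\nu\mapsto\nu^B$ is a homomorphism, since unitaries $v_1,v_2$ are free over $B$ whenever $B,v_1,v_2$ are free over $C$. It is continuous, since mixed moments are polynomials in the moments of $\nu$.

\begin{defi}
A pair $(C,q)$ is {\em admissible} if $C\subseteq B$ is a unital $*$--subalgebra and $q$ is a central projection of $C$ with $qBq\subseteq C$. Put $p=1-q$. A {\em $(C,q)$--unitary} is a unitary $w$ that commutes with $C$ and satisfies $wq=q$. It is {\em Haar} if $E_C(w^kp)=0$ for all $k\ne0$. The {\em Haar distribution} $\omega_{C,q}\in\Sigma_\tau(B)$ is the distribution of a Haar $(C,q)$--unitary that is free from $B$ over $C$.
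\end{defi}

An example of a Haar $(C,q)$--unitary is the function $\zeta\mapsto q+\zeta p$ in $C\otimes L^\infty(\Tor)$.

In the next two lemmas, $(C,q)$ is admissible, $N\supseteq B$, and $w$ is a Haar $(C,q)$--unitary free from $N$ over $C$. We put $z=wp$, write $z^{-k}$ for $(z^*)^k$, and call $a$ {\em centered} if $E_C(a)=0$. The first lemma is an analogue of Britton's lemma for HNN extensions; compare~\cite{U}.

\begin{lemma}\label{lem:Britton}
Let $n\ge1$ and $a_0,\ldots,a_n\in N$. Suppose $a_j$ is centered whenever $0<j<n$ and $\eps_j\ne\eps_{j+1}$. Then $a_0z^{\eps_1}a_1\cdots z^{\eps_n}a_n$ is centered.
\end{lemma}

\begin{proof}
Write each remaining $a_j$ as an element of $C$ plus a centered element. Since $C$ commutes with $z$, the word becomes a sum of alternating products of centered elements of $N$ and elements of the spaces $Cz^k$, $k\ne0$. These products are centered, by freeness.
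\end{proof}

\begin{lemma}\label{lem:absorb}
\begin{enumerate}
\item If $g\in N$ is a $(C,q)$--unitary, then each of $wg$ and $gw$ is a Haar $(C,q)$--unitary free from $N$ over $C$.
\item The algebra $wNw^*$ is free from $B$ over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $wgp=zg$. Consider a word
\[
a_0(zg)^{k_1}a_1\cdots(zg)^{k_n}a_n
\]
with $n\ge1$, $k_j\ne0$, $a_j\in N$ and $a_1,\ldots,a_{n-1}$ centered, negative powers meaning powers of the adjoint. Between consecutive letters $z^{\pm1}$ of opposite sign stands $a_j$ or $ga_jg^*$, which is centered by~\eqref{eq:Ad}. So the word is centered, by Lemma~\ref{lem:Britton}. This proves the assertion for $wg$, and $gw=(w^*g^*)^*$.

For (ii), by~\eqref{eq:Ad} it suffices to show that
\[
b_0(wa_1w^*)b_1\cdots(wa_nw^*)b_n
\]
is centered when $n\ge1$, all $a_j\in N$ are centered, all $b_j$ are in $B$, and $b_1,\ldots,b_{n-1}$ are centered. Since $qBq\subseteq C$, we have
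\begin{equation}\label{eq:qq}
qb_jq=0\quad(0<j<n),\qquad E_B(qa_jq)=E_C(qa_jq)=0.
\end{equation}
Expand using $w=q+z$ and $w^*=q+z^{-1}$. In a nonzero term, no $b_j$ with $0<j<n$ has $q$ chosen on both sides. Hence, between consecutive letters $z^{\pm1}$ of opposite sign there stands either $a_j$, or $b_j$ with $0<j<n$, or $b_{j-1}qa_jqb_j$. All of these are centered, the last by~\eqref{eq:qq}. So Lemma~\ref{lem:Britton} applies, unless the term has no letter $z^{\pm1}$. In that case $n=1$, and the term $b_0qa_1qb_1$ is again centered.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $(C,q)$ be admissible and let $\omega=\omega_{C,q}$.
\begin{enumerate}
\item If $\mu$ is the distribution of a $(C,q)$--unitary, then $\omega\bx\mu=\mu\bx\omega=\omega$. In particular, $\omega$ is idempotent.
\item Let $u=gv$, where $g$ is a $(C,q)$--unitary and $v$ is any unitary in the same algebra. Let $\mu$ be the $B$--valued distribution of $u$ and $\nu$ the $C$--valued distribution of $v$. Then $\omega\bx\mu\bx\omega=\nu^B\bx\omega$.
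\item For all $\nu\in\Sigma_\tau(C)$, we have $\omega\bx\nu^B=\nu^B\bx\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:absorb}(i).

For (ii), let $N$ contain $B$, $g$ and $v$. Take Haar $(C,q)$--unitaries $w,w'$ such that $N,w,w'$ are free over $C$. Then $\omega\bx\mu\bx\omega$ is the distribution of
\[
wuw'=(w_1vw_1^*)(w_1w'),\qquad w_1=wg.
\]
By Lemma~\ref{lem:absorb}(i), $w_1$ is Haar and free from $N$ over $C$. So by Lemma~\ref{lem:absorb}(ii) and~\eqref{eq:Ad}, the first factor has distribution $\nu^B$. Now apply Lemma~\ref{lem:absorb}(i) to $w'$ and the algebra $N'$ generated by $N$ and $w$. It shows that the second factor has distribution $\omega$ and is free from $N'$ over $B$. This proves (ii).

Taking $g=1$ gives $\omega\bx\nu^B\bx\omega=\nu^B\bx\omega$. Passing to adjoints reverses $\bx$ and fixes $\omega$, so also $\omega\bx\nu^B\bx\omega=\omega\bx\nu^B$.
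\end{proof}

\begin{thm}\label{thm:idem}
The map $(C,q)\mapsto\omega_{C,q}$ is a bijection from the admissible pairs onto the idempotents of $\Sigma_\tau(B)$. We have $m(\omega_{C,q})=q$ and $\Theta_{\omega_{C,q}}=E_C$.
\end{thm}

\begin{proof}
The two formulas follow from Lemma~\ref{lem:Britton} and Lemma~\ref{lem:absorb}(ii), and they imply injectivity.

Let $e\in\Sigma_\tau(B)$ be idempotent and let $u$ have distribution $e$. By Lemma~\ref{lem:tri}(i), $q=m(e)$ is an idempotent contraction, hence a projection. Since
\[
\|uq-q\|_2^2=2\tau(q)-2\operatorname{Re}\tau(uq)=0,
\]
we have $uq=q=qu$. Similarly, $\Theta_e$ is an orthogonal projection on $L^2(B,\tau)$. Because $\|ubu^*\|_2=\|b\|_2$, it fixes $b$ if and only if $ubu^*=b$. Thus $\Theta_e=E_C$, where $C=B\cap\{u\}'$. Clearly $qBq\subseteq C$, and applying $E_B$ to $cu=uc$ shows that $q$ is central in $C$. So $(C,q)$ is admissible and $u$ is a $(C,q)$--unitary.

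For a tracial distribution, the principal moments are $m$, $m^*$, $\Theta$ and the adjoint of $\Theta$ on $L^2(B,\tau)$. Hence $e$ and $\omega_{C,q}$ have the same principal moments. By Lemma~\ref{lem:sandwich}(i) and Lemma~\ref{lem:rigid}(ii), they are equal.
\end{proof}

For $B=M_n(\Cpx)$, the idempotent $\omega_{\Cpx,0}$ is the free Haar trace of~\cite{CU}.

\section{The classification in the tracial case}\label{sec:class}

It remains to separate a semigroup from the idempotent at which it starts.

\begin{prop}\label{prop:lift}
The convolution semigroups in $\Sigma_\tau(B)$ are exactly the families
\begin{equation}\label{eq:lift}
\mu_t=\omega_{C,q}\bx(\lambda_t^\psi)^B,
\end{equation}
where $(C,q)$ is admissible and $\psi$ is a tracial generator over $C$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sandwich}, \eqref{eq:lift} defines a convolution semigroup.

Conversely, let $(\mu_t)$ be given. By Theorem~\ref{thm:idem}, $\mu_0=\omega=\omega_{C,q}$ for some admissible pair. By Lemma~\ref{lem:exp}(i), as $t\to0$,
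\begin{equation}\label{eq:Ot}
m(\mu_t)=q+O(t),\qquad\Theta_{\mu_t}=E_C+O(t).
\end{equation}
Let $u$ be a unitary with distribution $\mu_t$ in a tracial von Neumann algebra $N$. We will write $u=gv$, where $g$ is a $(C,q)$--unitary and the $C$--valued distribution $\nu_t$ of $v$ satisfies
\begin{equation}\label{eq:nut}
\nu_t=\delta+O(t)\quad\text{pointwise.}
\end{equation}

Uniformly over unitaries $c\in C$, \eqref{eq:Ot} gives
\[
\|cuc^*-u\|_2^2=2-2\operatorname{Re}\tau(c\,\Theta_{\mu_t}(c^*))=O(t).
\]
Averaging over $c$, we see that $a=E_{C'\cap N}(u)$ satisfies $\|u-a\|_2^2=O(t)$. The projection $p$ is central in the finite algebra $C'\cap N$, so $ap=y|ap|$ for a unitary $y$ of $p(C'\cap N)$. Put $g=q+y$ and $v=g^*u$. Then $g$ is a $(C,q)$--unitary, and
\[
E_{C'\cap N}(v)=qa+|ap|.
\]
Since $0\le|ap|\le p$,
\[
\tau(p-|ap|)\le\tau(p-|ap|^2)=\|up-ap\|_2^2=O(t).
\]
So for $c$ in the center $Z(C)$ of $C$,
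\begin{equation}\label{eq:center}
\tau(c(v-1))=\tau(cq(u-1))+\tau(c(|ap|-p))=O(t),
\end{equation}
where~\eqref{eq:Ot} bounds the first term. Taking $c=1$ gives $\|v-1\|_2^2=O(t)$. By H\"older's inequality, $\nu_t$ is therefore $O(t)$ on every word with at least two letters $d^\pm$.

For words with one letter, we must bound $k=E_C(v-1)$. By~\eqref{eq:Ad} and~\eqref{eq:Ot}, for $c\in C$,
\[
E_C(vcv^*)=E_C(ucu^*)=c+O(t).
\]
Expanding $v=1+(v-1)$, we obtain $kc+ck^*=O(t)$. The case $c=1$ gives $k^*=-k+O(t)$, and hence $kc-ck=O(t)$. Averaging over the unitaries of $C$ yields $k=E_{Z(C)}(k)+O(t)$, which is $O(t)$ by~\eqref{eq:center}. This proves~\eqref{eq:nut}.

By a diagonal argument, $j(\nu_{1/j}-\delta)$ converges pointwise along a subsequence, and its limit $\psi$ is a tracial generator over $C$. Lemma~\ref{lem:sandwich} gives
\[
\mu_{1/j}=\omega\bx\mu_{1/j}\bx\omega=\omega\bx\nu_{1/j}^B,
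\]
and therefore
\[
\mu_{\lfloor tj\rfloor/j}=\omega\bx\big(\nu_{1/j}^{\bx\lfloor tj\rfloor}\big)^B.
\]
Letting $j\to\infty$ along the subsequence and using Lemma~\ref{lem:exp}(ii), we get~\eqref{eq:lift}.
\end{proof}

\begin{thm}\label{thm:main}
A distribution $\mu$ is infinitely divisible in $\Sigma_\tau(B)$ if and only if
\[
\mu=\omega_{C,q}\bx(\lambda_1^\psi)^B,
\]
where $(C,q)$ is admissible and $\psi$ is given by \eqref{eq:H1}--\eqref{eq:H3} for a selfadjoint $h\in C$, a covariance on $C$ and a L\'evy measure over $C$. The pair $(C,q)$ is unique: $C$ is the range of $\Theta_\mu$ and $q$ is the range projection of $m(\mu)$.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:embed}, for $S=\Sigma_\tau(B)$, with Propositions~\ref{prop:lift} and~\ref{prop:Hunt}. The last assertion follows from Theorem~\ref{thm:idem} and Lemma~\ref{lem:tri}(i), because the members of a continuous semigroup of matrices all have the same range.
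\end{proof}

Limits of infinitesimal triangular arrays are infinitely divisible for scalar multiplicative free convolution~\cite{BB}; see~\cite{Wi} for an operator--valued additive version. This fails in our setting.

\begin{example}
Let $B=\Cpx^3$ with the uniform trace. Let $(\lambda_t)$ and $(\lambda'_t)$ have zero drift, zero L\'evy measure and covariances
\[
\eta(b)=(b_2,b_1,0),\qquad\eta'(b)=(0,b_3,b_2).
\]
Then $\mu=\lambda_1\bx\lambda_1'$ equals $(\lambda_{1/n})^{\bx n}\bx(\lambda'_{1/n})^{\bx n}$ for all $n$, and the factors tend to $\delta$. The generator of $\Theta_{\lambda_t}$ is $b\mapsto\eta(b)-\eta(1)b$, and similarly for $\lambda'_t$. So the stochastic matrix $\Theta_\mu$ has positive $(3,2)$ and $(2,1)$ entries and zero $(3,1)$ entry. If $\mu$ were infinitely divisible in $\Sigma(B)$, then by Corollary~\ref{cor:inv}, $\Theta_\mu$ would be the exponential of a matrix with nonnegative off--diagonal entries. But the positive entries of such an exponential form a transitive relation.
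\end{example}

\section{The scalar case and an application to tuples of unitaries}\label{sec:scalar}

For $B=\Cpx$, the admissible pairs are $(\Cpx,0)$ and $(\Cpx,1)$. The first gives Haar measure, by Lemma~\ref{lem:sandwich}(i). For the second, Proposition~\ref{prop:T} gives $T_1=\exp\Gamma$, where
\[
\Gamma(z)=ih-\tfrac12\|\xi\|^2-\big\langle\xi,zW(1+z-zW)^{-1}\xi\big\rangle.
\]
This is~\eqref{eq:BV}, with $\sigma$ the spectral measure of $W$ in the vector $\xi$.

Let $\Tc_k$ be the set of joint $*$--distributions of $k$ unitaries in a tracial probability space. It is a monoid, the product of free tuples $(u_i)$ and $(v_i)$ being $(u_iv_i)$. Replacing a tuple by the diagonal matrix with the same entries identifies $\Tc_k$ with the closed submonoid
\[
\{\mu\in\Sigma_\tau(M_k(\Cpx))\mid\Theta_\mu\text{ fixes all diagonal matrices}\}.
\]
Indeed, a tracial algebra containing $M_k(\Cpx)$ unitally is of the form $M_k(A)$, a unitary commuting with the scalar diagonal matrices is diagonal, and freeness passes to matrix amplifications.

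Let $\psi_0$ be a hermitian, conjugation invariant, conditionally positive definite function on the free group of rank $k$, vanishing at the identity. Then $\id\otimes\psi_0$, evaluated at the diagonal matrix of free generators, is a tracial generator $\psi$ over $M_k(\Cpx)$ with $\psi(UbU^*)=0$ for diagonal $b$. By Theorem~\ref{thm:Schoenberg}, it generates a convolution semigroup in $\Tc_k$ starting at $\delta$. By differentiation, every such semigroup arises in this way. We call the values of these semigroups at time one the {\em L\'evy distributions} in $\Tc_k$.

\begin{cor}
The distribution of $(u_1,\ldots,u_k)$ is infinitely divisible in $\Tc_k$ if and only if there is a partition $\Pi$ of $\{1,\ldots,k\}$ such that
\begin{enumerate}
\item the subtuples $(u_i)_{i\in F}$, for $F\in\Pi$, are free;
\item each of them has the distribution of $(z_Fv_i)_{i\in F}$, where $(v_i)_{i\in F}$ has a L\'evy distribution and $z_F$ is a Haar unitary free from it, except that for at most one block $z_F=1$.
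\end{enumerate}
\end{cor}

\begin{proof}
Let $B=M_k(\Cpx)$. By Theorem~\ref{thm:embed}, we must find the values at time one of the semigroups~\eqref{eq:lift} that lie in $\Tc_k$. Since $\Theta_{\mu_t}=\Theta_{\lambda^\psi_t}\circ E_C$, such a semigroup lies in $\Tc_k$ if and only if $C$ contains the diagonal matrices and every $\Theta_{\lambda_t^\psi}$ fixes them.

The first condition says that $C=\bigoplus_{F\in\Pi}M_F(\Cpx)$ for a partition $\Pi$. Admissibility then says that $q$ is zero or the unit of one summand. The second condition says that $\lambda_t^\psi$ is a direct sum of semigroups in the monoids $\Tc_{|F|}$, each starting at $\delta$. A Haar $(C,q)$--unitary is $\bigoplus_F1\otimes z_F$, with $z_F$ as in (ii). Thus $\mu_1$ is the free extension of the direct sum of the distributions in (ii).

Finally, let $A$ be the free product of tracial algebras $A_F$, $F\in\Pi$. Inside $M_k(A)$, the algebra $\bigoplus_FM_F(A_F)$ is free from $B$ over $C$. This is because centered elements of $B$ vanish on the diagonal blocks, so the entries of an alternating product of centered elements are combinations of alternating products of centered elements of the $A_F$. Hence taking the free extension amounts to imposing (i).
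\end{proof}

\end{document}
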